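\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\bfe}{\mathbf{e}}
\newcommand{\eps}{\epsilon}
\newcommand{\ip}[2]{\langle #1 , #2 \rangle}
\newcommand{\col}[2]{\left[\begin{smallmatrix} #1 \\ #2 \end{smallmatrix}\right]}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\Ker}{Ker}

\numberwithin{equation}{section}
\numberwithin{subsection}{section}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem*{thm*}{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{cor}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[subsection]{Definition}
\newtheorem{eg}[subsection]{Example}
\newtheorem{remark}[subsection]{Remark}

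\title[Extensions and restrictions of affiliated operators]{Extensions and restrictions of operators affiliated to the free shift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
On the Hardy space of the disk, a closed, densely-defined operator commuting with the shift is multiplication by a Smirnov function on its maximal domain. Jury and Martin stated that such operators are Smirnov multipliers on the full Fock space over $\C^d$ as well. We show that this is false for $d \geq 2$, give a necessary and sufficient condition for the conclusion to hold, and determine the extent of the failure. Every unbounded free Smirnov multiplier has closed extensions which commute with the free shift and are not multiplication operators, with any number $N \geq 2$ of wandering generators for the graph. It also has proper closed, densely-defined restrictions commuting with the free shift, with any number $N \geq 1$ of generators. Consequently a free Smirnov function has a unique inner-outer pair if and only if it is bounded.
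\end{abstract}

\maketitle

\section{Introduction}

By results of Su\'arez \cite{Suarez} and Sarason \cite{Sarason}, the closed, densely-defined operators commuting with the shift on $H^2(\D)$ are the operators of multiplication by functions in the Smirnov class
$$ \mathscr{N}^+ = \{ b/a \ | \ a,b \in H^\infty(\D), \ a \text{ outer} \}, $$
each taken on its maximal domain. Thus every such operator has a symbol, and the symbol determines the operator. In particular, none of these operators properly extends another. Commutativity plays an essential part here; see \cite{BDFP} for a general treatment. On the Drury-Arveson space, and on every complete Pick space, Jury and Martin proved that densely-defined operators commuting with the multipliers are again multiplication operators \cite{JM-Pick}.

The non-commutative counterpart of $H^2(\D)$ is the full Fock space $F^2_d$, or free Hardy space. Call an operator on $F^2_d$ \emph{affiliated} if it is closed, densely-defined and commutes with the right free shift. Call the dimension of the wandering space of its graph its \emph{rank}. It is proved in \cite{JM-Smirnov} that a densely-defined left multiplication operator, on its maximal domain, has rank one and has a free Smirnov symbol. The main theorem of \cite{JM} (Corollary 4.26, with left and right interchanged) asserts that \emph{every} affiliated operator acts as multiplication by a free Smirnov function.

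For $d \geq 2$ this assertion is false. The formula
$$ (1-z_1) f + z_2 g \mapsto f; \qquad f,g \in F^2_d, $$
defines an affiliated operator which has no symbol (Example \ref{example}). We know of no earlier counterexample. The conclusion of \cite{JM} holds precisely when the domain of the adjoint contains the polynomials (Theorem \ref{criterion}), and an affiliated operator need not agree with a multiplication operator even on a dense subspace (Proposition \ref{nosymbol}). Our main result shows that the one-variable theory breaks down at every unbounded operator.

\begin{thm*}
Let $d \geq 2$ and let $T$ be an unbounded affiliated operator of rank $N \leq \infty$.
\begin{enumerate}
\item If $N < \infty$, then for each $N < N' \leq \infty$, $T$ has an affiliated extension of rank $N'$ which is not a multiplication operator.
\item For each $N \leq N' \leq \infty$, $T$ has a proper affiliated restriction of rank $N'$.
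\end{enumerate}
The hypothesis $N<\infty$ in \emph{(1)} is needed: there is an unbounded affiliated operator with no proper affiliated extension.
\end{thm*}

These statements are Theorems \ref{extension}, \ref{restriction} and \ref{maximal}. For an unbounded Smirnov multiplier on its maximal domain they give every possible rank, since an affiliated operator of rank one is a multiplication operator. The case $N=N'=1$ of (2) shows that the extra inner factor allowed in \cite[Corollary 5.4]{JM} occurs for every unbounded free Smirnov function. The same method produces an $H \in F^2_d$ for which the polynomials are not a core for multiplication by $H$ (Theorem \ref{core}).

As in \cite{JM,JM-Smirnov}, we begin by applying the free Beurling theorem to the graph. Extensions are obtained by S.~Brown's method of factoring functionals by successive approximation \cite{Brown}, which Bercovici applied to the Fock space \cite{Berc}. The new point is that the corrections can be taken orthogonal to the graph and almost inside $F^2_d \oplus 0$. Restrictions of finite rank come from infinite products of exponentials of multipliers, chosen so that the limit is not cyclic but becomes cyclic after multiplication by a given outer function.

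\section{Preliminaries}

Throughout, $2 \leq d < \infty$, and inner products are linear in the second variable.

\subsection{The Fock space and its multipliers}

We write $F = F^2_d$ for the space of power series $f = \sum f_\alpha z^\alpha$ with square-summable coefficients in non-commuting variables $z_1, \dots, z_d$. Here $\alpha$ runs over the words in the letters $1, \dots, d$, and $f(0) := f_\emptyset$. On $F \otimes \C^N$, where $1 \leq N \leq \infty$ and $\C^\infty := \ell^2$, the left and right free shifts are $L_j f = z_j f$ and $R_j f = f z_j$. Reversal of words interchanges $L$ and $R$, so all of our results transfer to the convention of \cite{JM}.

A \emph{multiplier} is a bounded operator $m$ between two such spaces which intertwines the right shifts. It acts as left multiplication by a power series, whose constant term is denoted by $m(0)$. A multiplier is \emph{inner} if it is isometric and \emph{outer} if it has dense range. The scalar multipliers form the weakly closed algebra $L^\infty_d$ generated by $L$ \cite{DP}, and we identify $a \in L^\infty_d$ with the series $a1$. Any two of the spaces $F \otimes \C^N$ admit an inner multiplier from one into the other, for instance $(f_i) \mapsto \sum_i z_1^i z_2 f_i \otimes e_1$. If $V$ is inner on $F \otimes \C^N$ and $V(0)=0$, then $V^{*k} \to 0$ strongly, so $I-V$ is outer.

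\begin{lemma} \label{marker}
Among the words $\alpha 2 1^l$ with $|\alpha| \leq l$, none is a prefix of another. Hence, if $x \in F \otimes \C^N$ is a polynomial of degree at most $l$, then $\| x z_2 z_1^l f \| = \|x\| \|f\|$ for all $f \in F$.
\end{lemma}

\begin{proof}
If $|\alpha| < |\beta| \leq l$, the letter in position $|\beta|+1$ is $1$ in $\alpha 2 1^l$ and $2$ in $\beta 2 1^l$.
\end{proof}

\subsection{Invariant subspaces and graphs}

An \emph{invariant subspace} is a closed subspace $M$ invariant under each $R_j$. Its \emph{rank} is the codimension in $M$ of the closed subspace $\sum_j M z_j$. By the free Beurling theorem \cite{Pop,DP}, an invariant subspace of rank $N$ is the range of an inner multiplier defined on $F \otimes \C^N$. Conversely, the range of a multiplier on $F \otimes \C^N$ which is bounded below has rank $N$.

\begin{lemma} \label{rank}
Let $M$ be the invariant subspace generated by a countable family $(\mu_i)_{i \in I}$. Suppose that there are vectors $\zeta_k$, $k \in I$, in the ambient space with $\ip{\zeta_k}{\mu_i z^\alpha} = \delta_{k,i} \delta_{\alpha,\emptyset}$. Then $M$ has rank $|I|$.
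\end{lemma}

\begin{proof}
The classes of the $\mu_i$ have dense span in $M / \sum_j Mz_j$, and the $\zeta_k$ define functionals on this quotient which are biorthogonal to them.
\end{proof}

An operator $T$ in $F$ \emph{commutes with $R$} if $R_j T \subseteq T R_j$ for each $j$. If it is also closed and densely-defined, that is, affiliated, we write $T \sim L^\infty_d$. Its graph is then an invariant subspace of $F \oplus F$. If $N$ is its rank, then
\begin{equation} \label{graph}
G(T) = \Ran \Theta, \qquad \Theta = \begin{bmatrix} A \\ B \end{bmatrix} : F \otimes \C^N \to F \oplus F \quad \text{inner}.
\end{equation}
The row $A$ is injective and outer, and $T = BA^{-1}$. If $T$ is unbounded then $A$ is not invertible, so neither $A$ nor $A^*$ is bounded below.

\section{The free Smirnov class}

\begin{defn}
The (left) \emph{free Smirnov class} $\mathscr{N}^+_d$ consists of the power series $ba^{-1}$ with $a,b \in L^\infty_d$ and $a$ outer. For any formal power series $H$, let $M_H$ be left multiplication by $H$ on the domain $\{ f \in F \, | \, Hf \in F \}$. We call $T$ a \emph{multiplication operator} if $T \subseteq M_H$ for some $H$.
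\end{defn}

The operator $M_H$ is closed and commutes with $R$. Formal power series have no zero divisors, so a non-zero multiplication operator is injective. The next lemma and its proof are from \cite{JM-Smirnov}.

\begin{lemma} \label{rankone}
If $M_H$ is densely-defined, then it has rank one and $H \in \mathscr{N}^+_d$. Every $T \sim L^\infty_d$ of rank one is a multiplication operator.
\end{lemma}

\begin{proof}
If $G(T) = \Ran \col{a}{b}$ as in \eqref{graph} with $N=1$, then $a$ is outer and $T \subseteq M_{ba^{-1}}$. If $f = \sum f_j z_j$ lies in $\Dom M_H$, then so does each $f_j$. Hence $\sum_j G(M_H) z_j$ is the kernel of the non-zero functional $f \oplus Hf \mapsto f(0)$. Thus $M_H$ has rank one, and $H = ba^{-1}$.
\end{proof}

The following criterion does not assume that $T$ is closed. Compare \cite[Corollary 6.8]{JM}, where all kernel vectors are required to lie in $\Dom T^*$.

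\begin{thm} \label{criterion}
Let $T$ be densely-defined and commute with $R$. Then $T \subseteq M_H$ for some $H \in \mathscr{N}^+_d$ if and only if $\Dom T^*$ contains the polynomials. In this case $\overline{T} = M_H$ if and only if the polynomials are a core for $T^*$.
\end{thm}

\begin{proof}
Each functional $f \mapsto (Hf)_\alpha$ is bounded, so the condition is necessary. Suppose that it holds, and put $H_\alpha := \ip{T^* z^\alpha}{1}$. Taking adjoints gives $R_j^* T^* \subseteq T^* R_j^*$. Therefore $\ip{T^* z^\alpha}{z^\beta}$ equals $H_\gamma$ if $\alpha = \gamma \beta$, and vanishes if $\beta$ is not a suffix of $\alpha$. Thus $\ip{T^* z^\alpha}{f} = (Hf)_\alpha$ for all $f \in F$. This says that $M_H$ is the adjoint of the restriction of $T^*$ to the polynomials. Both assertions follow, with $H \in \mathscr{N}^+_d$ by Lemma \ref{rankone}.
\end{proof}

\begin{eg} \label{example}
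If $(1-z_1) f = z_2 g$, then $f = \sum_k z_1^k z_2 g$ as a formal series. The terms have disjoint supports and equal norms, so
\begin{equation} \label{disjoint}
(1-z_1) F \cap z_2 F = \{0\}.
\end{equation}
(This is the computation of \cite[Remark 3.11]{JM}.) It follows that the invariant subspace
$$ \{ u \oplus f \in F \oplus F \ | \ u - (1-z_1) f \in z_2 F \} $$
is the graph of an operator $T$. Its domain contains the dense subspace $(1-z_1)F$, so $T \sim L^\infty_d$. Since $T(1-z_1) = 1$ and $Tz_2 = 0$, $T$ is not a multiplication operator.
\end{eg}

\begin{remark}
The argument of \cite{JM} fails in the proof of its Proposition 4.25. There, for a row $B'$ and a unit vector $\mathbf{c}$, the norm of the backward shift of $B'\mathbf{c}$ in the de Branges-Rovnyak space of $B'$ is equated with its norm in the de Branges-Rovnyak space of $B'\mathbf{c}$. The first space is only contractively contained in the second, which gives an inequality in the wrong direction.
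\end{remark}

The operator of Example \ref{example} at least extends a Smirnov multiplier. This too can fail.

\begin{prop} \label{nosymbol}
There is a $T \sim L^\infty_d$ no densely-defined restriction of which is a multiplication operator.
\end{prop}

\begin{proof}
We prescribe values which grow too quickly for a Smirnov function, a device used in \cite[Section 2]{JM-Pick}. For $\lambda \in \D$ let $f(\lambda)$ denote the value of $f$ at $(\lambda, 0, \dots, 0)$. Put $\lambda_n = 1 - 2^{-n}$ and $c_n = \exp(4^n)$, $n \geq 1$. For $i \geq 1$, let $\beta_i$ be the Blaschke product with zeros $\lambda_n$, $n > i$, and $\beta_i(0)>0$. Then $\beta_i \to 1$ in $H^2(\D)$. Let $p_i$ be a polynomial with $p_i(\lambda_n) = c_n$ for $n \leq i$, and choose $t_i > 0$ with $\sum t_i (1 + \|p_i\|_\infty) \leq 1/4$. With $u_i = z_2 z_1^i z_2$, define bounded rows $A$ and $B$ by
$$ A_i = t_i \big( (1-z_1) \beta_i(z_1) + u_i / i \big), \qquad B_i = u_i + t_i (1-z_1) (p_i \beta_i)(z_1). $$
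The row $(u_i)$ is inner and $B$ is within $1/2$ of it, so $\col{A}{B}$ has closed range. By \eqref{disjoint}, $A$ is injective. It is outer because $A_i / t_i \to 1 - z_1$ in $F$. Hence $T := BA^{-1} \sim L^\infty_d$. Since $B_i(\lambda_n) = c_n A_i(\lambda_n)$ for all $i,n$, we have $(Tf)(\lambda_n) = c_n f(\lambda_n)$ on $\Dom T$.

Suppose that $T$ agrees with $M_H$ on a dense subspace, and write $G(M_H) = \Ran \col{a}{b}$ by Lemma \ref{rankone}. For each $n$ that subspace contains an $f$ with $f(\lambda_n) \neq 0$. Thus $b(\lambda_n) = c_n a(\lambda_n)$, and so $-\log |a(\lambda_n)| \geq 4^n$. But $a$ is contractive and outer, so $-\log|a|$ is a non-negative harmonic function on $\D$. By Harnack's inequality it is $O(2^n)$ at $\lambda_n$, a contradiction.
\end{proof}

\section{Extensions of affiliated operators}

\subsection{Operators of finite rank}

Until Theorem \ref{extension} is proved, $T \sim L^\infty_d$ is unbounded and has rank $N < \infty$. We use the notation \eqref{graph}, with $A = (a_1, \dots, a_N)$, and write vectors of $F \oplus F$ as $\zeta = \zeta' \oplus \zeta''$.

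\begin{lemma} \label{cokernel}
There are inner $v_n \in L^\infty_d$ such that $v_n \to 0$ weakly and $A^* v_n \to 0$ strongly.
\end{lemma}

\begin{proof}
Choose polynomials $x_n$ of norm one with $A^* x_n \to 0$. They tend weakly to $0$ because $A$ has dense range. After passing to a subsequence, discarding terms of low degree and normalizing, we may assume that $x_n$ has no terms of degree less than $n$. Put $v_n = x_n z_2 z_1^{\deg x_n}$. These are inner by Lemma \ref{marker}, and tend weakly to $0$.

For $f \in F$ we have the orthogonal decomposition
$$ A^*(f z_j) = (A^* f) z_j + \big( \ip{a_i}{f z_j} \big)_{i=1}^N . $$
Apply this to $v_n z^\gamma$, one letter at a time, until $x_n$ is reached. The vectors $x_n z_2 z_1^l$, $l \geq 0$, are orthonormal, so Bessel's inequality gives
$$ \| A^* v_n z^\gamma \|^2 \leq \| A^* x_n \|^2 + (1 + |\gamma|) \sum_{i=1}^N \sum_{|\alpha| \geq n} |(a_i)_\alpha|^2. $$
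The right side tends to $0$ since $N < \infty$.
\end{proof}

For $x,y \in F$ let $[x,y]$ be the function $\alpha \mapsto \ip{y}{x z^\alpha}$ on words. Since
$$ [x_1,y_1] + [x_2,y_2] = [z_1 x_1 + z_2 x_2, z_1 y_1 + z_2 y_2], $$
these functions form a vector space, and $\|\phi\|_* := \inf \{ \|x\| \|y\| \, | \, \phi = [x,y] \}$ is a norm on it which dominates the supremum norm. Note that $[ax,y] = [x,a^*y]$ for $a \in L^\infty_d$.

\begin{lemma} \label{vanish}
Given $x,y \in F$, there are $\xi_n \in F$ and $\kappa_n \in G(T)^\perp$ with $\|\xi_n\| = \|x\|$, $\|\kappa_n\| \leq \|y\|$ and $\|\kappa_n''\| \to 0$, such that for every $f \in F$,
$$ [\xi_n, \kappa_n'] \to [x,y], \qquad [\xi_n, f] \to 0, \qquad [f, \kappa_n'] \to 0 \qquad \text{in } \|\cdot\|_*. $$
\end{lemma}

\begin{proof}
Put $\xi_n = v_n x$ and $\kappa_n = (I - \Theta \Theta^*)(v_n y \oplus 0)$. Then
$$ \| \kappa_n - (v_n y \oplus 0) \| = \| A^* v_n y \| \to 0 . $$
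This gives $\kappa_n'' \to 0$, and also the first limit, as $[v_n x, v_n y] = [x,y]$. It suffices to check the other two limits on dense sets of $f$. If $f$ is a polynomial, then $[\xi_n,f] = [P\xi_n,f] \to 0$, where $P$ is the finite rank projection onto the polynomials of degree at most $\deg f$. If $f = \sum a_i q_i \in \Ran A$, then $[f, v_n y] = \sum [q_i, a_i^* v_n y] \to 0$.
\end{proof}

\begin{lemma} \label{system}
Let $\emptyset \neq I \subseteq \N$, and let $\eta_k \in F \oplus F$ and $c_{ik} \in \C$ be given for $i \in I$, $k \in \N$. There are $f_i \in F$ and $\zeta_k \in \eta_k + G(T)^\perp$ such that $\| \zeta_k'' - \eta_k'' \| \leq 1/k$ and
$$ \ip{\zeta_k'}{f_i z^\alpha} = c_{ik} \delta_{\alpha,\emptyset} \qquad \text{for all } i, k, \alpha. $$
\end{lemma}

\begin{proof}
Start from $f_i = 0$ and $\zeta_k = \eta_k$, and call $c_{ik}[1,1] - [f_i, \zeta_k']$ the error of the pair $(i,k)$. At each step $t = 1, 2, \dots$ we visit one pair, in such a way that every pair is visited infinitely often. When $(i,k)$ is visited at step $t$, write its current error as $[x,y]$, and add the vectors $\xi_n$ and $\kappa_n$ of Lemma \ref{vanish} to $f_i$ and $\zeta_k$, respectively. Take $n$ so large that:
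\begin{itemize}
\item the new error of $(i,k)$ has norm less than $4^{-t}$;
\item the errors of the other pairs visited so far change by less than $4^{-t}$;
\item $\|\kappa_n''\| \leq 2^{-t}/k$.
\end{itemize}
A pair visited at step $s$ then has error of norm less than $4^{1-s}$ from that step on.

It remains to specify $x$ and $y$. If $(i,k)$ was last visited at step $s$, take $\|x\|, \|y\| \leq 2^{1-s}$. Each $s$ is used in this way only once. On a first visit, rescale $x$ and $y$ so that $\|x\| \leq 2^{-t}$ if $i \leq k$, and $\|y\| \leq 2^{-t}$ if $i > k$. For each $f_i$ and each $\zeta_k$, these bounds cover all but finitely many of the corrections. Hence all the vectors converge in norm, and in the limit every error is zero.
\end{proof}

\begin{thm} \label{extension}
Let $T \sim L^\infty_d$ be unbounded of rank $N < \infty$, and let $N < N' \leq \infty$. Then $T$ has an extension $T' \sim L^\infty_d$ of rank $N'$ with $\Ker T' \neq \{0\}$. In particular, $T'$ is not a multiplication operator.
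\end{thm}

\begin{proof}
Take $I$ with $N'-N$ elements, and put $\theta_l = \Theta(1 \otimes e_l)$. Apply Lemma \ref{system} to a list $(\eta_k)$ consisting of:
\begin{enumerate}
\item the vectors $\theta_1, \dots, \theta_N$, with all $c_{ik} = 0$;
\item for each $i_0 \in I$, one copy of the zero vector, with $c_{ik} = \delta_{i,i_0}$;
\item a dense sequence in $G(T)^\perp$, with all $c_{ik} = 0$.
\end{enumerate}
Let $G'$ be the invariant subspace generated by the $\theta_l$ and the $f_i \oplus 0$. It contains $G(T)$. The $\zeta_k$ of the first two kinds satisfy the hypothesis of Lemma \ref{rank} for these generators, so $G'$ has rank $N'$ and each $f_i \neq 0$.

The $\zeta_k$ of the third kind are orthogonal to $G'$. Since $G(T)$ is a graph, the corresponding $\eta_k''$ are dense in $F$, and therefore so are the $\zeta_k''$. Thus $0 \oplus g \in G'$ forces $g = 0$. So $G'$ is the graph of an affiliated extension $T'$ of $T$, and $T' f_i = 0$.
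\end{proof}

\subsection{A maximal operator of infinite rank}

We will use Donoghue's theorem \cite{Don}. If $D$ is the operator on $\ell^2(\N_0)$ given on the standard basis by $D\delta_0 = 0$ and $D \delta_n = 2^{-n} \delta_{n-1}$, then every proper closed $D$-invariant subspace is finite-dimensional.

Let $b = I - L_1$, let $\cW$ be the closed span of the monomials $z_1^k z_j$ with $k \geq 0$ and $j \geq 2$, and put $J = \bigoplus_\alpha \cW z^\alpha$. Then $J$ is an invariant subspace, and $J^\perp$ is spanned by the powers of $z_1$. Each $\cW z^\alpha$ reduces the injective operator $b$, and $b^*(y z^\alpha) = (b^* y) z^\alpha$ for $y \in \cW$.

\begin{lemma} \label{thin}
There is an invariant subspace $M \subseteq J$ such that $M \cap bF = \{0\}$, and such that every invariant subspace $M'$ with $M \subsetneq M' \subseteq J$ has finite codimension in $J$.
\end{lemma}

\begin{proof}
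Let $(\phi_k, \gamma_k)$, $k \geq 1$, list the pairs consisting of a monomial in $\cW$ and a word, each pair infinitely often. Choose integers $n_1 \geq 2$ and $n_{k+1} \geq n_k + |\gamma_k| + 2$. Choose letters $\omega_1, \omega_2, \dots$ with $\omega_{n_k+1} \cdots \omega_{n_k + |\gamma_k|} = \gamma_k$ for all $k$.

Put $w_m = 2^{-m(m+1)/2}$. Normalized sums of the $z_1^l z_2$ over long disjoint intervals of $l$ give an orthonormal sequence $(x_m)_{m \geq 0}$ in $\cW$ with $\|b^* x_m\| \leq 2^{-m} w_m$. Set $y_{n_k} = x_{n_k} + 2^{-k} \phi_k$, and $y_m = x_m$ for all other $m$. Define
$$ \kappa_0 = y_0, \qquad \kappa_n = y_n + 2^{-n} \kappa_{n-1} z_{\omega_n} = \sum_{m=0}^n \frac{w_n}{w_m} \, y_m z^{\omega_{m+1} \cdots \omega_n}. $$
The map $Y : \delta_n \mapsto y_n$ is within $3^{-1/2}$ of an isometry, and $\|\kappa_n\| \leq 3$ by induction. So $\Gamma : \delta_n \mapsto \kappa_n$ differs from $Y$ by a Hilbert-Schmidt operator with range orthogonal to $\cW$. Hence $\Gamma : \ell^2(\N_0) \to J$ is bounded and bounded below.

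Put $M = J \ominus \Ran \Gamma$. Since $R_j^* \cW \perp J$, we have $P_J R_j^* \kappa_0 = 0$ and $P_J R_j^* \kappa_n = \delta_{j,\omega_n} 2^{-n} \kappa_{n-1}$. Thus $M$ is invariant, and $\sum_j P_J R_j^* \Gamma = \Gamma D$. If $M'$ is as in the statement, then $\Gamma^{-1}(J \ominus M')$ is a proper closed $D$-invariant subspace, and so is finite-dimensional.

Finally, for $n = n_k + |\gamma_k|$ the formula for $\kappa_n$ gives
$$ \Big\| 2^k \frac{w_{n_k}}{w_n} b^* \kappa_n - b^*(\phi_k z^{\gamma_k}) \Big\| \leq 2^k w_{n_k} \Big( 2 + \sum_{l<k} \frac{2^{1-l}}{w_{n_l}} \Big) \leq 4 \cdot 2^{k - n_k} \leq 4 \cdot 2^{-k}. $$
So the closure of $b^* \Ran \Gamma$ contains $b^* J$, which is dense in $J$. If $bg \in M$, then $g \in J$ and $g \perp b^* \Ran \Gamma$, whence $g = 0$.
\end{proof}

\begin{thm} \label{maximal}
There is an unbounded $T \sim L^\infty_d$ with no proper affiliated extension.
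\end{thm}

\begin{proof}
With $M$ as in Lemma \ref{thin}, let
$$ \widetilde{M} = \{ f \in F \ | \ f z_1^k z_j \in M \text{ for all } k \geq 0, \ j \geq 2 \}. $$
This is an invariant subspace containing $M$. If $bg \in \widetilde{M}$, then $bgz_2 \in M$ and so $g = 0$. Hence $\{ u \oplus g \, | \, u - bg \in \widetilde{M} \}$ is the graph of some $T \sim L^\infty_d$. It is unbounded because it extends $b^{-1}$.

Let $T' \sim L^\infty_d$ extend $T$. The invariant subspace $K = \Ker T'$ contains $\widetilde{M}$, and $K \cap bF = \{0\}$ because $T' b = I$. Since $bJ \subseteq J$ is infinite-dimensional, $K \cap J$ has infinite codimension in $J$. So $K \cap J = M$. For $f \in K$ and $j \geq 2$ we have $f z_1^k z_j \in K \cap J$, and therefore $K = \widetilde{M}$. If $u \in \Dom T'$, then $u - bT'u \in K = \widetilde{M}$, so $u \in \Dom T$.
\end{proof}

\section{Restrictions of affiliated operators}

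By \eqref{graph}, the affiliated restrictions of $T$ correspond to the invariant subspaces $M$ of $\cH := F \otimes \C^N$ for which $AM$ is dense, and this correspondence preserves rank. In this section $A : \cH \to F$ is any outer multiplier which is not bounded below.

\subsection{Invariant subspaces on which $A$ is small}

We first pass from vectors on which $A$ is small to whole invariant subspaces. Here $N = \infty$ is allowed.

\begin{lemma} \label{row}
There are inner multipliers $v_n : F \to \cH$ with $v_n(0) = 0$ such that $Av_n \to 0$ strongly and the row $(v_1, v_2, \dots)$ is bounded, and bounded below by $1/2$.
\end{lemma}

\begin{proof}
Choose polynomials $x_k \in \cH$ of norm one with $Ax_k \to 0$. Multiplying on the right by $z_1^k$, we may assume that $x_k$ has no terms of degree less than $k$. We choose the $v_n$ inductively, together with projections $P_n$ and infinite sets $\N = I_0 \supseteq I_1 \supseteq \cdots$.

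Pick $k_n \in I_{n-1}$ with $k_n \geq n$, and let $l = \deg x_{k_n}$. For $i \geq 0$, let $Q_i$ be the projection onto the series supported on words which have a prefix $\alpha 2 1^{l+i} 2$ with $|\alpha| \leq l$. By Lemma \ref{marker} the $Q_i$ are mutually orthogonal. Hence there is an $i < 4^{n+2}$ such that $\|Q_i x_k\| \leq 2^{-n-2}$ for infinitely many $k \in I_{n-1}$. Let $I_n$ consist of those such $k$ which exceed $2l+i+2$. Put $P_n = Q_i$ and $v_n f = x_{k_n} z_2 z_1^{l+i} z_2 f$.

Each $v_n$ is inner, and $\|Av_n z^\gamma\| = \|Ax_{k_n}\| \to 0$ for every word $\gamma$. The $P_n$ commute, and $P_n v_n = v_n$. If $m<n$, whether $P_m$ retains a word depends only on its first $k_n$ letters, so Lemma \ref{marker} gives $\|P_m v_n\| = \|P_m x_{k_n}\| \leq 2^{-m-2}$.

Set $P_0 = I$. For $m \geq 0$, let $V_m$ be the row whose $n$th entry is $0$ for $n \leq m$ and
$$ P_m \prod_{m<p<n} (I - P_p) \, v_n \qquad \text{for } n > m. $$
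Then $(v_1, v_2, \dots) = \sum_{m \geq 0} V_m$ entrywise. The $n$th entry of $V_m$, $n>m$, has range in $\Ran P_n$, and its later entries have range in $\Ker P_n$. So the entries of $V_m$ have orthogonal ranges, and $\|V_m\| \leq 2^{-m-2}$ for $m \geq 1$. These bounds sum to $1/4$. It follows that $V_0$ is a contraction bounded below by $3/4$, and the lemma follows.
\end{proof}

\begin{lemma} \label{small}
For each $\eps > 0$ there is a non-zero invariant subspace $\cS \subseteq \cH$ with $\| A|_{\cS} \| \leq \eps$.
\end{lemma}

\begin{proof}
Let $r_1 = 1$. Choose $k_1 < k_2 < \cdots$ successively so that $r_{n+1} := 2^{n+1} \eps^{-1} A v_{k_n} r_n$ has norm at most $2^{-n}$ in $F$. Put $\xi = \sum v_{k_n} r_n$. By Lemma \ref{row}, $\xi \neq 0$, and for every polynomial $p$,
$$ \| A \xi p \| \leq \sum_{n \geq 1} \eps 2^{-n-1} \| r_{n+1} p \| \leq \frac{\eps}{2} \sup_n \| r_n p \| \leq \eps \| \xi p \|. $$
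Let $\cS$ be the invariant subspace generated by $\xi$.
\end{proof}

\begin{lemma} \label{peak}
Let $\cS \subseteq \cH$ be a non-zero invariant subspace, $X \subset \cH$ a finite set and $\eps > 0$. There are multipliers $v, \psi$ on $\cH$ such that $v$ is inner, $v(0) = 0$, $\Ran v \subseteq \cS$,
$$ \|\psi\| \leq 2, \qquad \psi^* v = v, \qquad \text{and} \qquad \|v^* f\|, \ \|\psi f\| \leq \eps \quad \text{for } f \in X. $$
\end{lemma}

\begin{proof}
Let $u : F \to \cS$ and $U : \cH \to F$ be inner. Replacing $u$ by $uL_1^k$, we may assume that $\|u^* f\| \leq \eps$ on $X$. The inner multipliers $V = uL_1U$ and $W = uL_2U$ vanish at $0$, and $V^*W = 0$. For $0<r<1$ put
$$ v = \sqrt{1-r^2} \sum_{k \geq 0} r^k V^k W, \qquad \psi = (1-r^2)(I - rV)^{-1}. $$
The $V^k W$ have orthogonal ranges inside $\Ran u$, so $v$ is inner and $\|v^* f\| \leq \|u^* f\|$. Since $V^* v = rv$, we have $\psi^* v = v$. Finally, $\|\psi\| \leq 2$ and $\|\psi (I-V)\| \leq 2(1-r^2)$. As $I-V$ is outer, $\psi \to 0$ strongly when $r \to 1$.
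\end{proof}

\subsection{Products of exponentials} \label{products}

Fix $N \leq N' < \infty$ and let $\cH' = F \otimes \C^{N'}$. Let $\iota : \cH \to \cH'$ be the inclusion of the first $N$ coordinates, $\bfe : \C^{N'} \to \cH'$ the inclusion of the constants, and $U : \cH' \to \cH$ an inner multiplier. Put $E(t) = (e^t-1)/t$.

Consider quadruples $q = (m,x,g,h)$, where $m,x : \cH' \to \cH$ are multipliers and $g,h : \C^{N'} \to \cH$ are linear maps. Call $q$ \emph{admissible} if $m\iota$ is invertible, $m(0) = \iota^*(0)$, and
\begin{equation} \label{admissible}
m^* g + x^* h = \bfe .
\end{equation}
For such $q$ we write
$$ y := x \iota (m \iota)^{-1}, \qquad s(q) := \max \{ \|h\|, \ e^{\|y\|} \| x \bfe \| \}. $$
For example, $q_1 := (\iota^*, 4U, 0, U\bfe/4)$ is admissible.

\begin{lemma} \label{step}
Let $q$ be admissible, $\cS \subseteq \cH$ a non-zero invariant subspace and $\eps > 0$. There are an inner multiplier $v$ on $\cH$ with range in $\cS$ and an admissible $q' = (m',x',g',h')$ such that $s(q') < \eps$ and
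$$ m' = m + vE(yv)x, \qquad m'\iota = e^{vy} m \iota, \qquad g' = g + vh. $$
In particular, $\|(m'-m)\bfe\| \leq s(q)$ and $\|g'-g\| = \|h\|$.
\end{lemma}

\begin{proof}
Let $t > 0$ and $0 < \delta \leq 1$, and let $v,\psi$ be as in Lemma \ref{peak}; all four are chosen below. Define $m'$ and $g'$ by the first and third formulas. Then $m'(0) = m(0)$, and the second formula holds because $I + vE(yv)y = e^{vy}$. By \eqref{admissible},
$$ m'^* g' = \bfe + m^* v h + \rho, \qquad \rho := x^* \big( E(yv)^* v^* g + (E(yv)^* - I) h \big). $$
Expanding the power series $E$ gives
\begin{equation} \label{rho}
\|\rho\| \leq \|x\| e^{\|y\|} \big( \|v^* g\| + \|v^* y^* h\| \big).
\end{equation}
Put
$$ x' = t L_1 \psi m + \delta L_2 U, \qquad h' = - t^{-1} L_1 v h - \delta^{-1} L_2 U \rho. $$
Since $\psi^* v = v$, we get $x'^* h' = - m^* v h - \rho$. So $q'$ is admissible. Moreover,
$$ \|y'\| \leq C := (2t\|m\| + 1) \| (m\iota)^{-1} \| e^{\|y\|}, $$
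and $C$ does not depend on $\delta$, $v$ or $\psi$.

Now choose $t$ with $\|h\|/t < \eps/2$, and then $\delta$ with $2\delta e^C < \eps$. The maps $g$, $y^*h$ and $m\bfe$ have finite-dimensional domain. By Lemma \ref{peak} and \eqref{rho}, we can therefore choose $v$ and $\psi$ so that $t \|\psi m \bfe\| \leq \delta$ and $\|\rho\| \leq \delta \eps/2$. Then $\|h'\| < \eps$ and $e^{\|y'\|} \|x' \bfe\| \leq 2\delta e^C < \eps$.
\end{proof}

\begin{lemma} \label{limit}
Let $q_n = (m_n,x_n,g_n,h_n)$ be admissible. Suppose that $s(q_n) \to 0$, $m_n \bfe \to \mu$ and $g_n \to g$, where $\|g\| < 1$. Then the invariant subspace $M$ generated by the range of $\mu$ has rank $N'$, and $M \neq \cH$.
\end{lemma}

\begin{proof}
Put $\mu_i = \mu e_i$. Apply \eqref{admissible} to $e_k$, pair the result with $z^\alpha \otimes e_i$, and let $n \to \infty$. This gives $\ip{g e_k}{\mu_i z^\alpha} = \delta_{k,i} \delta_{\alpha,\emptyset}$, so $M$ has rank $N'$ by Lemma \ref{rank}. Since $m_n(0) = \iota^*(0)$, we also have $\ip{1 \otimes e_1}{\mu_i z^\alpha} = \delta_{1,i} \delta_{\alpha,\emptyset}$. Hence the non-zero vector $1 \otimes e_1 - g e_1$ is orthogonal to $M$.
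\end{proof}

\subsection{Restrictions of prescribed rank}

We can now construct the required subspaces.

\begin{prop} \label{dense}
Let $A : F \otimes \C^N \to F$ be outer and not bounded below, and let $N \leq N' \leq \infty$. There is a proper invariant subspace $M \subset F \otimes \C^N$ of rank $N'$ such that $AM$ is dense.
\end{prop}

\begin{proof}
The closure of $AM$ is invariant, so $AM$ is dense as soon as $1$ lies in this closure.

Suppose that $N' = \infty$. Choose polynomials $p_n \in \cH$ with $Ap_n \to 1$. Regard them as multipliers from $F$ to $\cH$, and choose $t_n > 0$ so that the row $(t_n p_n)$ has norm at most $1/8$. Pass to a subsequence of the $v_n$ of Lemma \ref{row} for which $\|Av_n 1\|/t_n \to 0$. The row $C = (v_n + t_n p_n)$ is bounded below by $3/8$, so $M = \Ran C$ is an invariant subspace of infinite rank. Since $\|(Cf)(0)\| \leq \|f\|/8 \leq \|Cf\|/3$, $M$ contains no non-zero constant. Also $A(v_n 1 + t_n p_n)/t_n \to 1$.

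Suppose that $N' < \infty$, and start from the quadruple $q_1$ of Subsection \ref{products}. Given $q_n$, the multiplier $m_n$ is onto, so there is a polynomial $p_n \in \cH'$ with $\|A m_n p_n - 1\| \leq 2^{-n}$. By Lemma \ref{small}, choose $\cS$ so that
$$ \| A|_{\cS} \| \, e^{\|y_n\|} \|x_n\| \|p_k\| \leq 2^{-n}; \qquad 1 \leq k \leq n. $$
Apply Lemma \ref{step} with this $\cS$ to obtain $q_{n+1}$ with $s(q_{n+1}) < 2^{-n-1}$. Then $\|A(m_{n+1} - m_n) p_k\| \leq 2^{-n}$ for $k \leq n$.

The sequences $m_n \bfe$ and $g_n$ converge, and $\|g_n\| \leq \sum_l \|h_l\| \leq 3/4$. Lemma \ref{limit} thus gives a proper invariant subspace $M$ of rank $N'$. Since $p_k$ is a polynomial, $m_n p_k$ converges to some $f_k \in M$ as $n \to \infty$, and $\|Af_k - 1\| \leq 3 \cdot 2^{-k}$.
\end{proof}

\begin{thm} \label{restriction}
If $T \sim L^\infty_d$ is unbounded of rank $N$ and $N \leq N' \leq \infty$, then $T$ has a proper restriction $T' \sim L^\infty_d$ of rank $N'$. Thus the minimal affiliated operators are exactly the bounded ones.
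\end{thm}

\begin{proof}
Apply Proposition \ref{dense} to the row $A$ of \eqref{graph}, and let $G(T') = \Theta M$. A bounded operator has no proper closed, densely-defined restriction.
\end{proof}

\section{Factorization of free Smirnov functions}

Following \cite{JM}, an \emph{inner-outer pair} for $H \in \mathscr{N}^+_d$ is a pair $a,b \in L^\infty_d$ such that $H = ba^{-1}$, $a$ is outer and $\col{a}{b}$ is inner.

\begin{cor} \label{bounded}
For $H \in \mathscr{N}^+_d$ the following are equivalent:
\begin{enumerate}
\item $H \in L^\infty_d$.
\item Every affiliated extension of $M_H$ is a multiplication operator.
\item $M_H$ is the only affiliated operator which acts as multiplication by $H$.
\item The inner-outer pair for $H$ is unique up to a unimodular constant.
\end{enumerate}
\end{cor}

\begin{proof}
By \eqref{graph}, inner-outer pairs for $H$, modulo unimodular constants, correspond bijectively to the affiliated restrictions of $M_H$ of rank one. If (1) holds, then $M_H$ has no proper affiliated extension or restriction, which gives (2)--(4). Otherwise $M_H$ is unbounded, and it has rank one by Lemma \ref{rankone}. Then (2) fails by Theorem \ref{extension}, while (3) and (4) fail by Theorem \ref{restriction} with $N'=1$.
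\end{proof}

\begin{cor} \label{outer}
An outer $a \in L^\infty_d$ is non-invertible if and only if $ac$ is outer for some non-constant inner $c \in L^\infty_d$.
\end{cor}

\begin{proof}
The ranges of the non-constant inner $c$ are the proper invariant subspaces of $F$ of rank one. An invertible $a$ maps these to proper closed subspaces. For non-invertible $a$, use Proposition \ref{dense} with $N=N'=1$.
\end{proof}

\begin{remark}
Uniqueness of the inner-outer pair is asserted for all $H \in \mathscr{N}^+_d$ in \cite[Theorem 1.4]{JM-Smirnov}. The proof there puts the inner factor relating two pairs on the left of the outer function, whereas the Beurling theorem puts it on the right. Corollary \ref{outer} shows that the order matters. The pair associated with the maximal domain is unique, as stated in \cite[Corollary 5.2]{JM}.
\end{remark}

Finally, a proper restriction can arise simply by closing multiplication by an element of $F$ from the polynomials.

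\begin{thm} \label{core}
There are $H \in F^2_d$ and $a \in L^\infty_d$ with $aH = 1$ such that $H$ is not cyclic for $R$. This $H$ is cyclic for $L$, and the polynomials are not a core for $M_H$.
\end{thm}

\begin{proof}
Given $0<\eps<1$, let $o \in H^\infty(\D)$ be the outer function with $o(0)=1$ whose modulus is $\eps$ on an arc of normalized length $\tau$ and $\eps^{-\tau/(1-\tau)}$ elsewhere. It is invertible in $H^\infty(\D)$, and $\|1/o - 1\|_2^2 \leq \tau/\eps^2$. Take $\tau$ so small that $\|o\|_\infty \leq 1+\eps$ and $\|1/o - 1\|_2 \leq \eps$. Choose a unit vector $\phi \in H^2(\D)$, concentrated on the arc, with $\|o\phi\|_2 \leq 2\eps$. We write $o$ also for $o(L_1)$. It has norm at most $2\eps$ on the invariant subspace $\phi(z_1) z_2 F$.

Take $N=N'=1$ in Subsection \ref{products} and start from $q_1$. Given $q_n$, with $s(q_n) < 2^{-n}$ if $n \geq 2$, put
$$ \tilde{q} = (m_n o^{-1}, \ x_n o^{-1}, \ g_n, \ h_n). $$
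This is admissible because $(o^{-1})^* 1 = 1$, and its associated multiplier $y$ is still $y_n$. Choose $\eps$ so small that $\|m_n o^{-1} 1 - m_n 1\| \leq 2^{-n}$, that $\eps + 2\eps e^{\|y_n\|} \leq 2^{-n}$, and that $s(\tilde{q}) < 2^{-n}$ if $n \geq 2$. Apply Lemma \ref{step} to $\tilde{q}$ and $\cS = m_n \phi(z_1) z_2 F$ to obtain $q_{n+1}$ with $s(q_{n+1}) < 2^{-n-1}$. Then
$$ m_{n+1}^{-1} = o m_n^{-1} e^{-vy_n} = o m_n^{-1} - o m_n^{-1} v E(-y_n v) y_n . $$
By the choice of $\cS$ we have $\|o m_n^{-1} v\| \leq 2\eps \|m_n^{-1}\|$. Hence $\|m_{n+1}^{-1}\| \leq (1+2^{-n}) \|m_n^{-1}\|$, and the inverses are uniformly bounded.

As before, $m_n 1$ converges to some $H \in F$, and $g_n$ converges with $\|g_n\| \leq 3/4$. By Lemma \ref{limit}, $H$ is not cyclic for $R$. Since $m_n^{-1} H \to 1$, any weak operator cluster point $a \in L^\infty_d$ of the $m_n^{-1}$ satisfies $aH = 1$. In particular $H$ is cyclic for $L$. As formal series $Ha = 1$, so $M_H$ is onto. It maps the polynomials onto a subspace which is not dense, so they are not a core.
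\end{proof}

\end{document}
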